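\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Ldi}[1][d]{L_{#1}^\infty}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ZD}{\mathrm{ZD}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\VaR}{\mathrm{V@R}}
\newcommand{\leqK}{\leq_{\scriptscriptstyle K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Automatic coherence of risk measures generated by\\
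  depth-trimmed regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cascos and Molchanov proved that monotone depth-trimmed regions
  generate multivariate risk measures, which are coherent if the
  regions are subadditive. We show that symmetry can replace
  subadditivity. For regions that commute with the reflection in the
  origin, coherence is automatic if and only if the ordering cone has
  no one-dimensional direct summand. An exact criterion is given for
  every proper cone and every linear group of symmetries that contains
  this reflection or is orthogonal and irreducible.

  In dimension at least two, monotone convex regions that commute with
  translations and rotations are shown to be in one-to-one
  correspondence with univariate coherent risk measures. The same
  method yields all vector-valued risk measures for an arbitrary
  proper cone, with no convexity or continuity assumptions.
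\end{abstract}

\noindent AMS Classification: 91G70, 62H05, 52A20, 60D05

\section{Introduction}
\label{sec:intro}

Among the axioms of coherent risk measures \cite{adeh}, subadditivity
is the most restrictive. For a single asset it does not follow from
the others, as the Value-at-Risk shows. For several assets, positions
are compared by means of a convex cone $K\subset\R^d$ that describes
the admissible exchanges \cite{kab}, and the risk of a portfolio is
the set of deterministic positions that make it acceptable
\cite{jmt}.

Cascos and Molchanov \cite{cm} obtained such risk measures from the
depth-trimmed regions of multivariate statistics, by declaring a
portfolio acceptable if its region lies in $K$. To the usual
properties of these regions they added two new ones, monotonicity and
subadditivity. Their main theorem \cite[Th.~6.5]{cm} states that
monotone regions yield a homogeneous risk measure, which is coherent
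if the regions are also subadditive.

Many regions with both properties are now known. Dyckerhoff and Mosler
\cite{dm} derived the weighted-mean regions from weighted sums of order
statistics, and Molchanov and Turin \cite{mt} associated a convex set
with every law-determined sublinear expectation. In these
constructions a subadditive functional is applied to the projections
of a random vector, so that subadditivity and the projection property
of Dyckerhoff \cite{dyck} are built in. If the functional is not
subadditive, as in the cone quantiles of Hamel and Kostner \cite{hk}
or for general gauges of Fissler and Molchanov \cite{fm}, one may
still obtain monotone regions by using only the directions from the
dual cone. Such regions lack the affine equivariance customarily
required in statistics \cite{zs}.

We show that this pattern is forced: monotonicity and a small amount
of symmetry imply coherence. Let the regions commute with a group of
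linear maps, and consider the images of the normals to $K$ under this
group. For the groups named in the abstract, coherence is automatic if
and only if every open halfspace contains at least two of these
directions. In the standard model with uniform transaction costs and
at least three assets, the reflection $x\mapsto-x$ alone is enough.
Equivariance under rotations is enough for every cone, and it also
implies that the convex hull of the region has the projection
property, is homogeneous and subadditive, and commutes with all linear
maps. In particular, the subadditivity assumption can be deleted from
the theorem of Cascos and Molchanov for all affine equivariant regions
in dimension $d\geq2$.

A second result of \cite{cm} is that coherent vector-valued risk
measures for $K=\R_+^d$ and its linear images act on each coordinate
separately, see also \cite{mm}. Ararat and Feinstein \cite{af} proved
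this for the coordinatewise order and convex lower semicontinuous risk
measures, under a weakened form of cash-additivity, and noted that the
statement does not carry over to other cones. Laudag\'e
\cite[Sec.~5]{lau} showed that convexity and lower semicontinuity are
not needed in the cash-additive case. We settle the cash-additive case
for all proper cones: the risk measure splits along the indecomposable
summands of $K$, and is linear on each summand that is not a ray.

Linear dependence of extreme rays is a known source of rigidity. Loewy
and Schneider \cite{ls} proved that the identity is an extreme
positive operator exactly for indecomposable cones. Noll and
Sch\"affer \cite{ns} showed that order isomorphisms are affine if each
extreme ray lies in the span of the others, see also \cite{lgi}. We
use linear dependence in a similar spirit, for maps that are set-valued
and not injective.

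The paper is organised as follows. Section~\ref{sec:regions} recalls
the construction from \cite{cm}. In Section~\ref{sec:marg} the induced
risk measure is expressed through univariate risk measures, one for
each normal to $K$. Section~\ref{sec:symmetry} contains the criterion
for automatic coherence. Section~\ref{sec:rotation} classifies the
convex rotation equivariant regions and shows what fails without
convexity. Vector-valued risk measures are the subject of
Section~\ref{sec:vector}.

\section{Depth-trimmed regions and their risk measures}
\label{sec:regions}

Throughout, $d\geq2$ and $\Ldi$ is the space of essentially bounded
random vectors in $\R^d$ on a non-atomic probability space
$(\Omega,\mathfrak{F},\P)$. Non-atomicity is used only in
counterexamples and in statements about law invariance. The cone $K$
is \emph{proper}, that is, closed, convex, with nonempty interior and
without lines. We write $x\leqK y$ if $y-x\in K$. The dual cone
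\begin{displaymath}
  K^*=\{w:\; \ip{x}{w}\geq0\ \text{for all}\ x\in K\}
\end{displaymath}
is also proper. The support function of a set $F$ is
$h(F,w)=\sup\{\ip{x}{w}:\, x\in F\}$. By separation, nonempty compact
convex sets $F$ and $F'$ satisfy
\begin{equation}
  \label{eq:sep}
  F\subseteq F'+K\quad\Longleftrightarrow\quad
  h(F,-w)\leq h(F',-w)\ \text{for all}\ w\in K^*.
\end{equation}

We fix the level of trimming and omit it from the notation. Thus $\D$
assigns to each $X\in\Ldi$ a closed set $\D(X)\subseteq\R^d$, which is
not assumed to be convex or bounded. The following properties keep
their labels from \cite{cm}.
\begin{description}
\item[D1] $\D(X+y)=\D(X)+y$ for $y\in\R^d$.
\item[D2] $\D(tX)=t\D(X)$ for $t>0$.
\item[D5] $\D(X)\subseteq\cl(\D(Y)+K)$ if $Y\leqK X$ a.s., and
  $0\in\D(0)\subseteq K$.
\item[D6] $\D(X+Y)\subseteq\cl(\D(X)+\D(Y))$.
\end{description}
The remaining properties from \cite{cm}, nesting in the level
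(\textbf{D3}) and connectedness (\textbf{D4}), are not needed. They
hold in all our counterexamples if the same region is used at each
level. For a group $G$ of invertible $d\times d$ matrices, $\D$ is
\emph{$G$-equivariant} if $\D(gX)=g\D(X)$ for all $g\in G$.

\begin{definition}[Induced risk measure]
  The risk measure induced by $\D$ is
  \begin{displaymath}
    s(X)=\{z\in\R^d:\; z+\D(X)\subseteq K\}\,.
  \end{displaymath}
\end{definition}

Under \textbf{D1}, \textbf{D2} and \textbf{D5}, the map $s$ is a
homogeneous set-valued risk measure. It is \emph{coherent} if in
addition
\begin{equation}
  \label{eq:coh}
  s(X)+s(Y)\subseteq s(X+Y)\,,\qquad X,Y\in\Ldi\,,
\end{equation}
and this follows from \textbf{D6}. Theorem~6.5 of \cite{cm} is
formulated for risk measures with values in an abstract cone. These
depend on $\D$ only through the acceptance set
$\{X:\,\D(X)\subseteq K\}=\{X:\,0\in s(X)\}$. Hence, if the same $s$ is
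induced by some regions that satisfy \textbf{D6} as well as the other
properties, then coherence holds in every abstract cone covered by
that theorem. We will obtain coherence in this strong form.

A \emph{univariate risk measure} is a non-increasing map
$\rho:\Ldi[1]\to\R$ with $\rho(0)=0$ and $\rho(\xi+c)=\rho(\xi)-c$ for
$c\in\R$. It is coherent if it is positively homogeneous and
subadditive.

\begin{example}[Regions generated by a coherent risk measure]
  \label{ex:drho}
  If $\rho$ is coherent, then $w\mapsto\rho(\ip{X}{w})$ is finite and
  sublinear. As in \cite{mt}, define a compact convex set $\D_\rho(X)$
  by
  \begin{equation}
    \label{eq:drho}
    h(\D_\rho(X),-w)=\rho(\ip{X}{w})\,,\qquad w\in\R^d\,.
  \end{equation}
  Comparing support functions shows that $\D_\rho$ satisfies
  \textbf{D1}, \textbf{D2} and \textbf{D6} and commutes with all linear
  maps of $\R^d$. By \eqref{eq:sep} it satisfies \textbf{D5} for every
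  $K$. The expected shortfall $\ES_\alpha$ yields the zonoid regions
  $\ZD^\alpha$ of \cite{km}. For $k\in K\setminus\{0\}$, the set
  $\D_\rho(\xi k)$ is the segment from $-\rho(\xi)k$ to $\rho(-\xi)k$,
  so that
  \begin{equation}
    \label{eq:recover}
    s(\xi k)=\rho(\xi)k+K\,.
  \end{equation}
  Thus $\rho$ is determined by $s$.
\end{example}

\begin{example}[Regions without symmetry]
  \label{ex:var}
  Let $\D(X)$ consist of all $x$ such that
  $\ip{x}{w}\geq-\VaR_\alpha(\ip{X}{w})$ for all $w\in K^*$, where
  $\alpha\in(0,1)$, cf.\ \cite[Ex.~5.1]{cm} and \cite{hk}. Then
  \textbf{D1}, \textbf{D2} and \textbf{D5} hold, and
  $s(\xi k)=\VaR_\alpha(\xi)k+K$ for $k\in K$. So there is no cone for
  which these three properties alone imply coherence.
\end{example}

\section{Marginalisation}
\label{sec:marg}

A nonzero vector $u\in K^*$ is called a \emph{normal} to $K$ if it
spans an exposed ray of $K^*$, meaning that for some $v\in K$
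\begin{equation}
  \label{eq:exposed}
  \{w\in K^*:\; \ip{v}{w}=0\}=\R_+u\,.
\end{equation}
Let $N$ be the set of all normals. For a polyhedral cone these are the
inner normals to its facets. By Straszewicz's theorem
\cite[Cor.~18.7.1]{rock}, $K^*$ is the closure of the convex cone
generated by $N$. In particular, $N$ spans $\R^d$, and $x\in K$ if and
only if $\ip{x}{u}\geq0$ for all $u\in N$.

\begin{lemma}
  \label{lem:absorb}
  Let $u$ and $v$ satisfy \eqref{eq:exposed}, and let $C$ be a compact
  subset of $\{x:\,\ip{x}{u}>0\}$. Then $C+tv\subseteq K$ for all
  sufficiently large $t$.
\end{lemma}
\begin{proof}
  The unit vectors $w\in K^*$ with $\min_{x\in C}\ip{x}{w}\leq0$ form
  a compact set that does not meet $\R_+u$. Hence $\ip{v}{w}\geq c$ on
  this set for some $c>0$. If $t\geq c^{-1}\max_{x\in C}|x|$, then
  $\ip{x+tv}{w}\geq0$ for all $x\in C$ and all such $w$. For the
  remaining unit vectors $w\in K^*$ this inequality holds for every
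  $t\geq0$.
\end{proof}

Write $r(X,w)=h(\D(X),-w)$.

\begin{definition}[Marginal direction]
  A vector $w\neq0$ is \emph{marginal} for $\D$ if there is a
  univariate risk measure $\rho_w$ such that
  $r(X,w)=\rho_w(\ip{X}{w})$ for all $X\in\Ldi$.
\end{definition}

\begin{theorem}
  \label{thr:marg}
  If $\D$ satisfies \textbf{D1} and \textbf{D5}, then every normal to
  $K$ is marginal, and
  \begin{equation}
    \label{eq:smarg}
    s(X)=\bigcap_{u\in N}\big\{z:\; \ip{z}{u}\geq\rho_u(\ip{X}{u})\big\}\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Take $u\in N$, a vector $v$ as in \eqref{eq:exposed}, and $a$ with
  $\ip{a}{u}=1$. By \textbf{D1}, $r(X+y,u)=r(X,u)-\ip{y}{u}$. By
  \textbf{D5}, $r(0,u)=0$, and $r(X,u)\leq r(Y,u)$ whenever
  $Y\leqK X$ a.s.

  Now assume only that $\ip{Y}{u}\leq\ip{X}{u}$ a.s., and let
  $\varepsilon>0$. The vector $X-Y+\varepsilon a$ a.s.\ lies in a
  compact subset of $\{x:\,\ip{x}{u}>0\}$. Lemma~\ref{lem:absorb}
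  yields $Y\leqK X+\varepsilon a+tv$ a.s.\ for some $t$. Since
  $\ip{v}{u}=0$, we obtain $r(X,u)-\varepsilon\leq r(Y,u)$, and so
  $r(X,u)\leq r(Y,u)$.

  Consequently, $r(X,u)$ depends only on $\ip{X}{u}$ and is
  non-increasing in it. Comparison with deterministic multiples of $a$
  shows that it is finite. Thus $u$ is marginal with
  $\rho_u(\xi)=r(\xi a,u)$. Finally, $z+\D(X)\subseteq K$ if and only
  if $\ip{z}{u}\geq r(X,u)$ for all $u\in N$.
\end{proof}

For $K=\R_+^d$ and one-point regions, this is the separability
property proved in \cite{lau}. The next lemma relates the risk measures
that belong to different directions.

\begin{lemma}
  \label{lem:rules}
  Let $w$ be marginal for $\D$.
  \begin{itemize}
  \item[(i)] For $t>0$, the vector $tw$ is marginal with
    $\rho_{tw}(\xi)=t\rho_w(\xi/t)$. Under \textbf{D2}, $\rho_w$ is
    homogeneous and $\rho_{tw}=\rho_w$.
  \item[(ii)] If $\D$ is $G$-equivariant and $g\in G$, then $g^\top w$
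    is marginal and $\rho_{g^\top w}=\rho_w$.
  \item[(iii)] If $w=w_1+\cdots+w_k$ with linearly independent marginal
    vectors $w_1,\dots,w_k$, then
    \begin{equation}
      \label{eq:key}
      \rho_w(\xi_1+\cdots+\xi_k)\leq
      \rho_{w_1}(\xi_1)+\cdots+\rho_{w_k}(\xi_k)
    \end{equation}
    for all $\xi_1,\dots,\xi_k\in\Ldi[1]$. In particular,
    $\rho_w\leq\rho_{w_i}$ for each $i$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Part (i) follows from $r(X,tw)=t\,r(X,w)$ and, under \textbf{D2},
  $r(tX,w)=t\,r(X,w)$. Part (ii) follows from
  $r(X,g^\top w)=r(gX,w)$. For (iii), choose $a_1,\dots,a_k$ with
  $\ip{a_i}{w_i}=1$ and $\ip{a_i}{w_j}=0$ for $i\neq j$, and put
  $X=\sum\xi_ia_i$. Then \eqref{eq:key} is the inequality
  $r(X,w)\leq\sum r(X,w_i)$, valid for any support function. For the
  last claim, let all but one of $\xi_1,\dots,\xi_k$ vanish.
\end{proof}

\section{Symmetry and coherence}
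\label{sec:symmetry}

\subsection{Linearly dependent directions}

A \emph{circuit} is a minimal linearly dependent set of vectors. Its
elements can be multiplied by nonzero numbers so that they sum to
zero. A proper cone is \emph{decomposable} if it is the direct sum of
two nonzero convex cones, that is, the sum of cones that span
complementary subspaces. Direct sum decompositions of $K$ and of $K^*$
correspond to each other, with summands of the same dimensions.

\begin{lemma}
  \label{lem:circuit}
  Let $\{w_1,\dots,w_n\}$, $n\geq3$, be a circuit with
  $w_1+\cdots+w_n=0$. If all vectors $\pm w_i$ are marginal, then the
  $2n$ risk measures $\rho_{\pm w_i}$ coincide and are subadditive.
\end{lemma}
\begin{proof}
  Any $n-1$ vectors of the circuit are linearly independent. Apply
  Lemma~\ref{lem:rules}(iii) to the two relations
  \begin{displaymath}
    -w_i=\sum_{l\neq i}w_l\,,\qquad w_j=\sum_{l\neq j}(-w_l)\,.
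  \end{displaymath}
  For $i\neq j$ they yield $\rho_{-w_i}\leq\rho_{w_j}\leq\rho_{-w_i}$.
  Since $n\geq3$, these equalities connect all $2n$ risk measures.
  Now \eqref{eq:key}, with $k=n-1\geq2$, gives subadditivity.
\end{proof}

\begin{lemma}
  \label{lem:split}
  Let a set $U\supseteq N$ of nonzero vectors be partitioned into
  classes so that each circuit in $U$ lies in a single class. Then
  there are finitely many classes, and their linear spans
  $V_1,\dots,V_m$ satisfy
  \begin{equation}
    \label{eq:split}
    \R^d=V_1\oplus\cdots\oplus V_m\,,\qquad
    K^*=(K^*\cap V_1)\oplus\cdots\oplus(K^*\cap V_m)\,.
  \end{equation}
  In particular, $m=1$ if $K$ is indecomposable.
\end{lemma}
\begin{proof}
  The support of a nontrivial linear relation between vectors of $U$
  contains a circuit, and subtracting a multiple of the relation
  carried by this circuit reduces the support. So every relation is a
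  sum of relations carried by circuits, and its part in any one class
  is again a relation. Hence the spans are independent, and their sum
  is $\R^d$ because $N\subseteq U$. The direct sum of the cones
  $K^*\cap V_j$ is a closed convex subcone of $K^*$ that contains $N$,
  so it equals $K^*$. No summand is trivial, since $K^*$ has interior
  points.
\end{proof}

\subsection{The criterion}

For a group $G$ of invertible matrices, let
\begin{displaymath}
  U=\{g^\top u:\; g\in G,\ u\in N\}\,.
\end{displaymath}
This set is a union of open rays. A set \emph{positively spans} $\R^d$
if the convex cone it generates is $\R^d$. We call the pair $(K,G)$
\emph{balanced} if at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $U=-U$;
\item[(b)] for each $u\in N$, the orbit $\{g^\top u:\,g\in G\}$
  positively spans $\R^d$.
\end{itemize}
Whatever the cone $K$, condition (a) holds if $G$ contains the
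reflection $-I$. Condition (b) holds if $G$ is an irreducible group of
orthogonal matrices, since such a group preserves no convex cone other
than $\{0\}$ and $\R^d$. In both cases $U$ positively spans $\R^d$.

\begin{theorem}
  \label{thr:main}
  For a balanced pair $(K,G)$ the following statements are equivalent.
  \begin{itemize}
  \item[(i)] Every open halfspace $\{w:\,\ip{b}{w}>0\}$, $b\neq0$,
    contains at least two rays of $U$.
  \item[(ii)] Every $G$-equivariant $\D$ that satisfies \textbf{D1},
    \textbf{D2} and \textbf{D5} induces a coherent risk measure.
  \item[(iii)] For every such $\D$ there are a decomposition
    \eqref{eq:split} and univariate coherent risk measures
    $\rho_1,\dots,\rho_m$ such that the compact convex regions
    $\tilde{\D}$ given by
    \begin{equation}
      \label{eq:tilde}
      h\big(\tilde{\D}(X),-(w_1+\cdots+w_m)\big)
      =\sum_{j=1}^m\rho_j(\ip{X}{w_j})\,,\qquad w_j\in V_j\,,
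    \end{equation}
    satisfy \textbf{D1}, \textbf{D2}, \textbf{D5} and \textbf{D6} and
    induce the same risk measure as $\D$.
  \end{itemize}
  If $K$ is indecomposable or (b) holds, then one can take $m=1$ in
  (iii). If (i) fails, then (ii) fails even for compact, convex and law
  invariant regions.
\end{theorem}
\begin{proof}
  \textsl{(i)$\Rightarrow$(iii).} By Theorem~\ref{thr:marg} and
  Lemma~\ref{lem:rules}, each $u\in U$ is marginal, $\rho_u$ is
  homogeneous, and $u\mapsto\rho_u$ is constant on rays and on orbits.
  Fix $u\in U$. By (i), no closed halfspace with the origin on its
  boundary contains $U\setminus\R_+u$, so this set positively spans
  $\R^d$. Carath\'eodory's theorem for cones yields
  \begin{equation}
    \label{eq:car}
    u=u_1+\cdots+u_k
  \end{equation}
  with linearly independent $u_1,\dots,u_k\in U\setminus\R_+u$.
  Necessarily $k\geq2$.

  In case (a), Lemma~\ref{lem:circuit} applies to the circuit
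  $\{-u,u_1,\dots,u_k\}$. Hence $\rho_u$ is coherent and
  $\rho_{-u}=\rho_u$, so that $\rho_{tu}=\rho_u$ for all $t\neq0$. It
  follows that $u\mapsto\rho_u$ is constant on two-element circuits in
  $U$. After rescaling, Lemma~\ref{lem:circuit} shows that it is
  constant on all other circuits in $U$.

  In case (b), take any $u'\in U$. Then $u$ is a sum of linearly
  independent positive multiples of vectors from the orbit of $u'$, and
  Lemma~\ref{lem:rules}(iii) gives $\rho_u\leq\rho_{u'}$. Thus all
  $\rho_u$, $u\in U$, coincide. They are subadditive by
  \eqref{eq:car} and \eqref{eq:key}.

  In both cases, partition $U$ according to the value of $\rho_u$.
  Lemma~\ref{lem:split} yields \eqref{eq:split} and the claim about
  $m=1$. Let $\rho_j$ be the coherent risk measure of the $j$th class.
  The right-hand side of \eqref{eq:tilde} is finite and sublinear both
  in $w=w_1+\cdots+w_m$ and in $X$. So $\tilde{\D}$ is well defined and
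  satisfies \textbf{D2} and \textbf{D6}, while \textbf{D1} is
  immediate. If $w\in K^*$, then all $w_j$ belong to $K^*$, and
  \textbf{D5} follows from \eqref{eq:sep}. Finally,
  $h(\tilde{\D}(X),-u)=\rho_u(\ip{X}{u})$ for $u\in N$, so the two
  induced risk measures agree by \eqref{eq:smarg}.

  \textsl{(iii)$\Rightarrow$(ii).} Property \textbf{D6} of $\tilde{\D}$
  implies \eqref{eq:coh}.

  \textsl{(ii)$\Rightarrow$(i).} Assume that (i) fails. For $u\in U$
  put
  \begin{displaymath}
    B_u=\{b:\; \ip{b}{u}=-1,\ \ip{b}{w}\geq0\ \text{for all}\
    w\in U\setminus\R_+u\}\,,
  \end{displaymath}
  and call $u$ \emph{essential} if $B_u\neq\emptyset$. Since $U$
  positively spans $\R^d$, some open halfspace contains exactly one ray
  of $U$, and this ray is essential. Some finite subset of $U$
  positively spans $\R^d$, and it must meet every essential ray. Hence
  there are finitely many essential rays; let $u_1,\dots,u_n$ represent
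  them. They are permuted by the maps $g^\top$, so we may assume that
  $u_1\in N$.

  For essential $u$, a recession direction $b$ of the closed convex set
  $B_u$ satisfies $\ip{b}{w}\geq0$ on $U$, and so vanishes. Thus
  $C_u=\conv(\{0\}\cup B_u)$ is compact. By the definition,
  \begin{gather}
    \label{eq:cu1}
    C_{tu}=t^{-1}C_u\quad(t>0)\,,\qquad
    C_{g^\top u}=g^{-1}C_u\quad(g\in G)\,,\\
    \label{eq:cu2}
    h(C_u,-u)=1\,,\qquad h(C_u,-w)=0\quad(w\in U\setminus\R_+u)\,.
  \end{gather}
  For $\xi\in\Ldi[1]$ with quantile function $F_\xi^{-1}$, let
  \begin{displaymath}
    J_i(\xi)=\int_{(i-1)/3}^{i/3}F_\xi^{-1}(t)\,dt\,,\qquad
    \delta(\xi)=\min\{J_2(\xi)-J_1(\xi),\,J_3(\xi)-J_2(\xi)\}\,.
  \end{displaymath}
  The functional $\delta$ is non-negative, positively homogeneous, law
  invariant and unchanged by adding constants. Moreover,
  \begin{equation}
    \label{eq:lip}
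    |\delta(\xi)-\delta(\eta)|\leq
    \int_0^1|F_\xi^{-1}(t)-F_\eta^{-1}(t)|\,dt\leq\E|\xi-\eta|\,.
  \end{equation}
  Define compact convex law invariant regions by
  \begin{displaymath}
    \D(X)=\E X+\sum_{i=1}^n\delta(\ip{X}{u_i})\,C_{u_i}\,.
  \end{displaymath}
  They satisfy \textbf{D1}, \textbf{D2} and $\D(0)=\{0\}$. By
  \eqref{eq:cu1}, they do not depend on the choice of the
  representatives and are $G$-equivariant.

  To check \textbf{D5}, let $Z=X-Y\in K$ a.s. By \eqref{eq:lip},
  \begin{displaymath}
    r(X,w)-r(Y,w)\leq p(w):=-\E\ip{Z}{w}
    +\sum_{i=1}^n\E|\ip{Z}{u_i}|\;h(C_{u_i},-w)\,.
  \end{displaymath}
  If $w\in N$, then $\ip{Z}{w}\geq0$ a.s. So \eqref{eq:cu2} gives
  $p(w)=0$ if $w$ is essential and $p(w)=-\E\ip{Z}{w}\leq0$ otherwise.
  As $p$ is sublinear and continuous, $p\leq0$ on $K^*$, and
  \textbf{D5} follows from \eqref{eq:sep}.

  It remains to disprove \eqref{eq:coh}. For $u=u_1$ we have
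  $\rho_u(\xi)=-\E\xi+\delta(\xi)$. Let $\xi_1$ and $\xi_2$ be the
  indicators of two nested events with probabilities $1/3$ and $2/3$.
  Then $\delta(\xi_1)=\delta(\xi_2)=0$ and $\delta(\xi_1+\xi_2)=1/3$.
  Put $X_i=\xi_ia$, where $\ip{a}{u}=1$, and take $v$ from
  \eqref{eq:exposed}. By Lemma~\ref{lem:absorb}, the point
  $z_i=(\rho_u(\xi_i)+1/12)a+tv$ belongs to $s(X_i)$ for large $t$.
  However,
  \begin{displaymath}
    \ip{z_1+z_2}{u}=-\tfrac56<-\tfrac23=\rho_u(\xi_1+\xi_2)\,,
  \end{displaymath}
  so that $z_1+z_2\notin s(X_1+X_2)$.
\end{proof}

No restriction on the group is needed if monotonicity is required in
both directions.

\begin{corollary}
  \label{cor:two}
  Let $G$ be any group of invertible matrices. The $G$-equivariant
  regions that satisfy \textbf{D1}, \textbf{D2}, and \textbf{D5} for
  both $K$ and $-K$ all induce coherent risk measures if and only if
  $U\cup(-U)$ satisfies condition (i) of Theorem~\ref{thr:main}.
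\end{corollary}
\begin{proof}
  Theorem~\ref{thr:marg}, applied to $K$ and $-K$, shows that all
  vectors of $U\cup(-U)$ are marginal. The argument for case (a) then
  proves sufficiency. For necessity, use the counterexample for the
  group generated by $G$ and $-I$. It commutes with $-I$, and so
  satisfies \textbf{D5} for $-K$ as well.
\end{proof}

\subsection{Reflection equivariant regions}

\begin{corollary}
  \label{cor:reflect}
  The regions that satisfy \textbf{D1}, \textbf{D2}, \textbf{D5} and
  $\D(-X)=-\D(X)$ all induce coherent risk measures if and only if $K$
  has no one-dimensional direct summand. If $K$ is indecomposable, then
  the induced risk measures are exactly
  \begin{equation}
    \label{eq:srho}
    s(X)=\{z:\; \ip{z}{w}\geq\rho(\ip{X}{w})\ \text{for all}\ w\in K^*\}\,,
  \end{equation}
  where $\rho$ is a univariate coherent risk measure, uniquely
  determined by $s$.
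\end{corollary}
\begin{proof}
  Here $U=N\cup(-N)$. Condition (i) of Theorem~\ref{thr:main} fails if
  and only if there are $u\in N$ and $b$ with $\ip{b}{u}\neq0$ and
  $N\setminus\R_+u\subseteq b^\perp$. Since $N$ generates $K^*$ and
  each extreme ray of a direct sum lies in one of the summands, this
  happens if and only if $K^*$, equivalently $K$, has a one-dimensional
  summand. The second claim follows from the case $m=1$ of the theorem
  and Example~\ref{ex:drho}.
\end{proof}

\begin{example}[Proportional transaction costs]
  \label{ex:kab}
  Let $d\geq3$ assets be exchanged at a uniform proportional cost
  $\lambda>0$. The solvency cone $K$ is generated by the vectors
  $(1+\lambda)e_i-e_j$, where $e_1,\dots,e_d$ is the standard basis.
  Its dual is
  $K^*=\{w\in\R_+^d:\,\max_i w_i\leq(1+\lambda)\min_i w_i\}$. The
  extreme rays of $K^*$ are spanned by the vectors $w_A$, with
  coordinates $1+\lambda$ on $A$ and $1$ elsewhere, where $A$ is a
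  nonempty proper subset of $\{1,\dots,d\}$. We have
  $w_A+w_{A^c}=w_B+w_{B^c}$, and no three extreme rays lie in a plane
  through the origin. Hence any two of these vectors belong to a common
  circuit. A circuit cannot meet two direct summands, so $K$ is
  indecomposable and \eqref{eq:srho} applies. In particular, no
  reflection equivariant regions with \textbf{D1}, \textbf{D2} and
  \textbf{D5} have the property
  $s(\xi k)=\VaR_\alpha(\xi)k+K$ from Example~\ref{ex:var}.
\end{example}

\begin{example}[Two assets without exchange]
  Let $K=\R_+^2$. If $G$ is the symmetry group of the square
  $[-1,1]^2$, then $U$ consists of the four coordinate rays and
  coherence may fail. If $G$ is generated by the rotation through
  $2\pi/3$, then $U$ consists of six rays, with angles $\pi/2$ and
  $\pi/6$ between them in turn. In this case coherence is automatic.
\end{example}

\section{Rotation equivariant regions}
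\label{sec:rotation}

If all directions are treated alike, then the conclusion concerns the
regions themselves, and homogeneity need not be assumed.

\begin{theorem}
  \label{thr:rot}
  Let $\D$ satisfy \textbf{D1} and \textbf{D5} and commute with all
  rotations of $\R^d$. Then $\D(X)$ is nonempty and compact, and there
  is a unique univariate coherent risk measure $\rho$ such that
  \begin{displaymath}
    \conv\D(X)=\D_\rho(X)\,,\qquad X\in\Ldi\,.
  \end{displaymath}
  The induced risk measure is given by \eqref{eq:srho} and is coherent.
\end{theorem}
\begin{proof}
  Rotations act transitively on the unit sphere. By
  Theorem~\ref{thr:marg} and Lemma~\ref{lem:rules}(ii), there is a
  univariate risk measure $\rho$ with $r(X,u)=\rho(\ip{X}{u})$ for all
  unit vectors $u$. The support function of $\D(X)$ is therefore
  finite, and $\D(X)$ is nonempty and compact.

  Let $a,b>0$ satisfy $|a-b|<1<a+b$. There is a non-degenerate triangle
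  with sides $a$, $b$ and $1$, so there are linearly independent unit
  vectors $u,v$ with $|au+bv|=1$. Given $\xi,\eta\in\Ldi[1]$, choose
  $X$ with $\ip{X}{u}=\xi$ and $\ip{X}{v}=\eta$. Sublinearity of
  $r(X,\cdot)$ yields
  \begin{displaymath}
    \rho(a\xi+b\eta)\leq a\rho(\xi)+b\rho(\eta)\,.
  \end{displaymath}
  The choice $a=b=1$ shows that $\rho$ is subadditive. The choice
  $b=\max(a,1)$ and $\eta=0$ gives $\rho(a\xi)\leq a\rho(\xi)$ for all
  $a>0$, and replacing $(a,\xi)$ by $(1/a,a\xi)$ gives the reverse
  inequality. Thus $\rho$ is coherent, and $r(X,w)=\rho(\ip{X}{w})$ for
  all $w$. Since $K$ is convex, $\D$ and its convex hull induce the
  same risk measure. Uniqueness follows from \eqref{eq:recover}.
\end{proof}

Combining this with Example~\ref{ex:drho} turns the two-way
correspondence of \cite{cm} into a bijection.

\begin{corollary}
  \label{cor:bij}
  The map $\rho\mapsto\D_\rho$ is a bijection from univariate coherent
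  risk measures onto convex, rotation equivariant regions that satisfy
  \textbf{D1} and \textbf{D5}. All such regions satisfy \textbf{D2} and
  \textbf{D6}, commute with all linear maps, and are monotone for every
  proper cone. They are recovered from the induced risk measure by
  \eqref{eq:recover} and \eqref{eq:drho}.
\end{corollary}

Every law invariant coherent risk measure on $\Ldi[1]$ has the form
$\sup_{\nu\in\mathcal{M}}\int\ES_\alpha\,\nu(d\alpha)$ for a family
$\mathcal{M}$ of probability measures on $(0,1]$. This is Kusuoka's
theorem \cite{kus}, whose continuity assumption is redundant by
\cite{jst,svi}. Hence the representation found in \cite{mt} for the
sets $\D_\rho$ follows from monotonicity and equivariance alone.

\begin{corollary}
  If the regions in Theorem~\ref{thr:rot} are law invariant, then
  \begin{displaymath}
    h(\D(X),w)=\sup_{\nu\in\mathcal{M}}
    \int_{(0,1]}h(\ZD^\alpha(X),w)\,\nu(d\alpha)
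  \end{displaymath}
  for a family $\mathcal{M}$ of probability measures on $(0,1]$. In
  particular, $\E X\in\conv\D(X)$.
\end{corollary}

So the failure of \textbf{D5} for the halfspace trimming, observed in
\cite{cm}, is shared by all convex, affine equivariant and law
invariant regions that can miss the mean.

Convexity cannot be dropped from the assertion about \textbf{D6} in
Corollary~\ref{cor:bij}. The inclusion may fail even after $K$ is
added to its right-hand side. This weaker inclusion is the one that
expresses coherence of the second risk measure from \cite{cm}, which is
based on rejection sets and equals the closed complement of $\D(X)+K$.

\begin{proposition}
  \label{prop:nonconvex}
  For every $d\geq2$ there are compact, connected, affine equivariant
  regions which satisfy \textbf{D5} for every proper cone, and are such
  that for each proper cone $K$ there are $X,Y\in\Ldi$ with
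  \begin{displaymath}
    \D(X+Y)\not\subseteq\D(X)+\D(Y)+K\,.
  \end{displaymath}
\end{proposition}
\begin{proof}
  \textsl{Construction.} Write $x=(x',x_d)\in\R^{d-1}\times\R$ and call
  $x_d$ the height of $x$. Define a peak $W$ and a cup $V$ by
  \begin{align*}
    W&=\{x:\; |x'|+x_d\leq1,\ x_d\geq-1\}\,,\\
    V&=\{x:\; |x'|\leq2,\ -1\leq x_d\leq0\}\cup
    \{x:\; |x'|=2,\ 0\leq x_d\leq4\}\,.
  \end{align*}
  The points of $W$ with non-positive height lie in $V$. The other
  points of $W$ have $|x'|<1$ and height at most $1$. Hence
  \begin{itemize}
  \item[($*$)] a ray from a point of $W$ in direction $\tau\neq0$ meets
    $V$ unless $\tau_d>|\tau'|$.
  \end{itemize}
  In $\R^d\times\R$ consider $V_0=V\times\{0\}$ and
  $W_\pm=W\times\{\pm1\}$, still calling the $d$th coordinate the
  height. For an affine map $T:\R^d\times\R\to\R^d$ put
  \begin{displaymath}
    \Phi(T)=T(V_0)\cup\big(T(W_-)\cap T(W_+)\big)\,.
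  \end{displaymath}
  Take a simplex with vertices $y_1,\dots,y_{d+2}$ that contains $V_0$
  and $W_\pm$, and partition $\Omega$ into events
  $\Omega_1,\dots,\Omega_{d+2}$ of positive probability. Let $T_X$ be
  the affine map with $T_X(y_i)=\E(X\,|\,\Omega_i)$. The assignment
  $X\mapsto T_X$ is linear and onto. The regions $\D(X)=\Phi(T_X)$ are
  compact and affine equivariant, and $\D(0)=\{0\}$.

  \textsl{Connectedness.} The set $T(V_0)$ is connected and
  $T(W_-)\cap T(W_+)$ is convex. If $T(p_-)=T(p_+)$ with
  $p_\pm\in W_\pm$, lower both points by the same amount until one has
  height $-1$. Their images still agree and equal the image of their
  midpoint, which now lies in $V_0$. So the second set meets the first
  unless it is empty.

  \textsl{Monotonicity.} If $Y\leqK X$ a.s., then
  $T_X-T_Y=\sum\lambda_i(\cdot)k_i$, where $\lambda_i$ are the
  barycentric coordinates of the simplex and $k_i\in K$. It therefore
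  suffices to show that $\Phi(T)\subseteq\Phi(T')+\R_+k$ if
  $T'=T-\lambda(\cdot)k$, where $k\neq0$ and $\lambda$ is affine and
  non-negative on the simplex. This is clear for the points of
  $T(V_0)$.

  Let $q=T(p_-)=T(p_+)$ with $p_\pm\in W_\pm$. On the affine subspace
  $S=T^{-1}(q+\R k)$ we have $T'(p)=q+\eta(p)k$, where $\eta$ is affine
  and $\eta(p_\pm)\leq0$. We need $t\leq0$ with $q+tk\in\Phi(T')$. If
  the compact intervals $\eta(S\cap W_-)$ and $\eta(S\cap W_+)$
  intersect, take for $t$ the larger of their left endpoints.

  Otherwise we may assume by symmetry that $\eta(a)<\eta(b)\leq0$,
  where $a$ maximises $\eta$ on $S\cap W_-$ and $b$ minimises it on
  $S\cap W_+$. The midpoint $c$ of $a$ and $b$ lies in
  $S\cap(W\times\{0\})$, and $\eta(c)<0$. Since $\R^d/\R k$ has
  dimension $d-1$, the subspace $S$ is parallel to some $(\tau,0)\neq0$.
  Choose the sign of $\tau$ so that $\eta$ does not increase along
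  $(\tau,0)$, and so that $\tau_d\leq0$ if $\eta$ is constant along it.
  If the ray $c+\R_+(\tau,0)$ meets $V_0$, the value of $\eta$ at a
  point of intersection is the required $t$.

  Suppose it does not. By ($*$), $\tau_d>|\tau'|$, and so $\eta$
  strictly decreases along $(\tau,0)$. By the maximality of $a$, any
  move from $a$ in direction $-(\tau,0)$ leaves $W_-$. Such a move does
  not increase $|x'|+x_d$, so $a$ has height $-1$. Then $c$ has
  non-positive height and lies in $V_0$, a contradiction.

  \textsl{Failure of subadditivity.} Choose $X$ and $Y$ with
  $T_X(x,t)=x+te_d$ and $T_Y(x,t)=-te_d$. Since
  $(W-e_d)\cap(W+e_d)=\{0\}$, we have
  \begin{displaymath}
    \D(X)=V\,,\qquad \D(Y)=\{0\}\,,\qquad \D(X+Y)=V\cup W\ni e_d\,.
  \end{displaymath}
  For $K_0=\{x:\,x_d\leq-2|x'|\}$, the set $e_d-K_0$ misses $V$, so
  that $e_d\notin V+K_0$. Every proper cone $K$ is contained in $gK_0$
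  for some invertible $g$, and the pair $gX$, $gY$ has the required
  property.
\end{proof}

\section{Vector-valued risk measures}
\label{sec:vector}

A \emph{vector-valued risk measure} for $K$ is a map
$\varrho:\Ldi\to\R^d$ such that $\varrho(0)=0$,
$\varrho(X+y)=\varrho(X)-y$ for $y\in\R^d$, and
$\varrho(X)\leqK\varrho(Y)$ whenever $Y\leqK X$ a.s. Equivalently, the
one-point regions $\D(X)=\{-\varrho(X)\}$ satisfy \textbf{D1} and
\textbf{D5}.

Write $K=K_1\oplus\cdots\oplus K_m$ with indecomposable summands, and
accordingly $X=X_1+\cdots+X_m$, where $X_j$ takes values in the linear
span $E_j$ of $K_j$. Below, $\E_\mu$ denotes the integral with respect
to a finitely additive probability measure $\mu$ that vanishes on
$\P$-null sets.

\begin{theorem}
  \label{thr:vector}
  A map $\varrho$ is a vector-valued risk measure for $K$ if and only
  if $\varrho(X)=\sum_{j=1}^m\varrho_j(X_j)$, where
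  \begin{itemize}
  \item[(i)] $\varrho_j(\xi k_j)=\rho_j(\xi)k_j$ for some univariate
    risk measure $\rho_j$, if $K_j=\R_+k_j$ is a ray;
  \item[(ii)] $\varrho_j(X_j)=-\E_{\mu_j}X_j$ for some $\mu_j$, if
    $K_j$ is not a ray.
  \end{itemize}
  If $\varrho$ is law invariant, then $\mu_j=\P$ in (ii).
\end{theorem}
\begin{proof}
  Sufficiency is clear, since $\E_\mu Z\in K_j$ if $Z\in K_j$ a.s.

  For necessity, change coordinates so that $E_1,\dots,E_m$ are
  orthogonal. Then each normal lies in one of these subspaces, and
  $N\cap E_j$ spans $E_j$. For $\D(X)=\{-\varrho(X)\}$ we have
  $r(X,w)=\ip{\varrho(X)}{w}$, so Theorem~\ref{thr:marg} yields
  \begin{displaymath}
    \ip{\varrho(X)}{u}=\rho_u(\ip{X_j}{u})\,,\qquad u\in N\cap E_j\,.
  \end{displaymath}
  Hence the $E_j$-component of $\varrho(X)$ depends only on $X_j$, and
  it is a vector-valued risk measure for $K_j$. This proves (i) and
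  reduces (ii) to the case of an indecomposable $K$ in dimension
  $d\geq2$.

  Since $r(X,\cdot)$ is linear, the negative of a marginal vector $w$
  is marginal, with
  \begin{equation}
    \label{eq:odd}
    \rho_{-w}(\xi)=-\rho_w(-\xi)\,.
  \end{equation}
  Thus all nonzero multiples of normals are marginal. Consider a
  circuit in $N$ with at least three elements, rescaled to sum to zero.
  By Lemma~\ref{lem:circuit}, its vectors and their negatives share a
  subadditive risk measure $\rho$. By \eqref{eq:odd},
  $\rho(\xi)=-\rho(-\xi)$, and so $\rho$ is additive. Univariate risk
  measures are Lipschitz in the supremum norm, so $\rho$ is linear,
  that is, $\rho=-\E_\mu$ for some $\mu$. By Lemma~\ref{lem:rules}(i),
  the same $\rho$ belongs to all nonzero multiples of these vectors.

  Every $u\in N$ lies in such a circuit. Otherwise
  Lemma~\ref{lem:split}, applied to the partition of $N$ into the ray
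  of $u$ and the rest, would decompose $K$. So $u\mapsto\rho_u$ is
  constant on each circuit in $N$, and by Lemma~\ref{lem:split} it is
  constant on $N$. Therefore $\ip{\varrho(X)}{u}=-\E_\mu\ip{X}{u}$ for
  all $u\in N$, which means $\varrho(X)=-\E_\mu X$.

  If $\varrho$ is law invariant, then $\mu(A)$ depends only on $\P(A)$.
  On a non-atomic space, additivity gives $\mu(A)=\P(A)$ for rational
  $\P(A)$, and monotonicity extends this to all events.
\end{proof}

\begin{example}[Transaction costs revisited]
  For $K=\R_+^d$ all summands are rays, and one recovers the
  marginalised risk measures of \cite{cm,af,lau}. For the solvency cone
  of Example~\ref{ex:kab}, however small $\lambda>0$ is, the only law
  invariant vector-valued risk measure is $\varrho(X)=-\E X$.
\end{example}

\section{Conclusions}
\label{sec:conclusions}

Convex depth-trimmed regions that are monotone and treat all
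directions alike are determined by one univariate coherent risk
measure. The induced risk measure is already coherent under much
weaker symmetry, and Theorem~\ref{thr:main} says exactly when this
happens for balanced pairs.

For arbitrary groups we have an exact criterion only under the
two-sided monotonicity of Corollary~\ref{cor:two}. We have not found
one for unbalanced pairs under \textbf{D5} alone. Boundedness of the
portfolios is used in Theorem~\ref{thr:marg} through
Lemma~\ref{lem:absorb}, so our results do not describe the regions of
unbounded portfolios unless some continuity is assumed.

\end{document}
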